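\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\W}{{\mathbb{W}}}
\newcommand{\uW}{{\underline{\mathbb{W}}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Ocal}{{\mathcal{O}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nm}{\operatorname{nm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bs}{\backslash}
\newcommand{\sy}[1]{\langle #1\rangle}

\title{Twisted Witt vectors and tilts of Tambara functors}
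\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, in terms of twisted Witt vectors, the free Tambara functor
on a commutative ring with an arbitrary action of a finite group. This
extends Brun's theorem for trivial actions, and it replaces the formula
proposed in his preprint for general actions, which fails for every
nontrivial group. For a pro-finite group we show that the twisted Witt
vectors are left adjoint to a tilting functor on complete Tambara
functors. Fontaine's tilt and the cyclotomic field of norms are values of
this functor. We also find the base rings over which twisted Witt vectors
always have unique coordinates.
\end{abstract}
\maketitle

\section*{Introduction}
The $p$-typical vectors of Witt \cite{Witt} are the case $G=\Z_p$ of a
construction that Dress and Siebeneicher \cite{DS} carry out for every
pro-finite group $G$. For finite $G$, Brun \cite{Brun} found a universal
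property of their rings. The functor $S\mapsto S(G/e)$ from $G$-Tambara
functors to $G$-rings, that is, commutative rings with an action of $G$,
has a left adjoint $L_G$. Brun proved that $L_GR(G/H)$ is the ring of
$H$-Witt vectors of $R$ provided that $G$ acts trivially on $R$. In this
paper we remove both hypotheses: the action is arbitrary, and the group
may be any pro-finite group.

For a general action, \cite[Theorem 3.6]{Brun} and the third theorem of
its introduction present $L_GR(G/G)$ as a quotient of the
Dress--Siebeneicher ring of the underlying ring of $R$. (All our
references are to the arXiv version of that paper.) No such description
is possible. For every $G\ne e$ there is a $G$-ring $R$ for which
$L_GR(G/G)$ receives no ring-homomorphism from that ring, see proposition
\ref{nobrun}. The Witt polynomials themselves have to be twisted by the
action.

Let $G$ be finite and let $R$ be a $G$-ring. If $U\le G$, if
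$A\subseteq G$ satisfies $UA=A$ and if $a\in R$, we put
\[
 a^{U\bs A}=\prod_{Ug\subseteq A}ga,
\]
with one factor for each coset. The choice of representatives will be
immaterial wherever this notation is used. We define $\W_G(R)$ to be the
abelian group with generators $\sy{V,a}$, for $V\le G$ and $a\in R$, and
relations
\begin{align}
 \sy{gVg^{-1},ga}&=\sy{V,a}\qquad (g\in G),\tag{W1}\\
 \sy{V,a\cdot vb}&=\sy{V,ab}\qquad (v\in V),\tag{W2}\\
 \sy{V,a+b}&={\sum_{A\subseteq V}}'\,
   \sy{V_A,\;a^{V_A\bs A}\,b^{V_A\bs(V-A)}}.\tag{W3}
\end{align}
Here $V$ acts on its subsets by left translation, $V_A$ is the stabilizer
of $A$, and the sum has one term for each orbit.

Let $\Ocal$ be a set of representatives for the conjugacy classes of
subgroups, and let $I_U\subseteq R$ be the ideal generated by the elements
$ua-a$ with $u\in U$. To a vector $x\in R^\Ocal$ we attach the element
$t(x)=\sum_{V\in\Ocal}\sy{V,x_V}$ of $\W_G(R)$ and the {\em ghost
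components}
\[
 w_U(x)=\sum_{V\in\Ocal}\ \sum_{gV\in(G/V)^U}x_V^{U\bs gV}\in R/I_U.
\]
We write $w=(w_U)_{U\in\Ocal}$. A $G$-ring is {\em free} if it is the
polynomial ring over $\Z$ on a free $G$-set.

\begin{theo}\label{main1}
Let $G$ be a finite group and let $R$ be any $G$-ring.
\begin{enumerate}
\item[(i)] For every $H\le G$ there is a natural isomorphism
\[
 \W_H(R)\cong L_GR(G/H),\qquad \sy{V,a}\mapsto\tr_V^H\nm_e^V(a).
\]
With $K_h=U\cap hVh^{-1}$, the resulting product on $\W_H(R)$ is
\begin{equation}\label{product}
 \sy{U,a}\sy{V,b}=\sum_{UhV\subseteq H}
 \sy{K_h,\;a^{K_h\bs U}\,b^{K_h\bs hV}}.
\end{equation}
\item[(ii)] The map $t:R^\Ocal\to\W_G(R)$ is surjective. If $R=P/J$ with
$P$ free, then $t(x)=t(y)$ if and only if $x$ and $y$ have lifts to
$P^\Ocal$ with the same ghost components. The set $w(P^\Ocal)$ is a
subring of $\prod_{U\in\Ocal}P/I_U$, the set $w(J^\Ocal)$ is an ideal in
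it, and
\[
 L_GR(G/G)\cong w(P^\Ocal)/w(J^\Ocal).
\]
\end{enumerate}
\end{theo}

An infinite pro-finite group has no finite free orbit at which to
evaluate a Tambara functor $S$. We replace $S(G/e)$ by the {\em tilt}
\[
 S^\flat=\varprojlim_{H}S(G/H),
\]
the limit over the open subgroups along the norm maps. At first this is
only a multiplicative monoid. It is a $G$-ring when $S$ is {\em complete},
which means that the values of $S$ carry complete topologies in which
transfers from small subgroups tend to zero (definition \ref{complete}).
For pro-finite $G$ we put $\W_G(R)=\varprojlim_N\W_{G/N}(R/I_N)$, where
$N$ runs through the open normal subgroups and the transition maps discard
the symbols $\sy{V,a}$ with $V\not\supseteq N$.

\begin{theo}\label{main2}
Let $G$ be any pro-finite group and let $R$ be any $G$-ring. The rings
$\W_H(R)$, for $H$ open in $G$, are the values $\uW R(G/H)$ of a complete
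$G$-Tambara functor $\uW R$. For complete $G$-Tambara functors $S$ there
is a natural bijection
\[
 \Hom(\uW R,S)\cong\Hom_{G\text{\rm -rings}}(R,S^\flat).
\]
The unit of this adjunction is the map
$R\to\varprojlim_N R/I_N\cong(\uW R)^\flat$.
\end{theo}

For finite $G$ every Tambara functor is complete in the discrete topology,
$S^\flat=S(G/e)$ and $\uW=L_G$. For $G=\Z_p$ and a constant Tambara functor
the counit is Fontaine's map $\theta$. For the rings of integers in the
cyclotomic tower, $S^\flat$ is the ring of integers of the field of norms,
with its nontrivial Galois action. See examples \ref{fontaine} and
\ref{norms}.

It remains to ask how far the coordinates $x_V$ are determined by $t(x)$.
Let $G$ be finite again. By (W1) and (W2), the most one can hope for is
that they are unique when taken from a set $R_V\subseteq R$ of
representatives for the abelian group
\[
 Q_V(R)=R/D_V(R),\qquad D_V(R)=I_V+\sum_{g\in N_G(V)}(g-1)R.
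\]
The map $t:\prod_{V\in\Ocal}R_V\to\W_G(R)$ is always onto. We say that $R$
{\em has Witt coordinates} if it is bijective. This does not depend on the
choices (lemma \ref{coord}).

\begin{theo}\label{main3}
Let $G$ be a finite group and let $k$ be a ring with trivial action.
\begin{enumerate}
\item[(i)] The monoid algebra $k[M]$ has Witt coordinates for every
commutative monoid $M$ with an action of $G$. So does every $G$-ring
containing an element $c$ with $\sum_{g\in G}gc=1$.
\item[(ii)] All $k$-algebras with a $k$-linear action of $G$ have Witt
coordinates if and only if $|G|$ is invertible in $k$.
\end{enumerate}
\end{theo}

The case of the trivial monoid shows that $\W_G(R)$ is the ring of Dress
and Siebeneicher when the action is trivial, so Brun's theorem is
recovered. Proposition \ref{defect} gives a formula for the obstruction to
Witt coordinates, and example \ref{smooth} shows that it can be nonzero
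for an involution of a polynomial ring over a field.

Several special cases and variants are known. Strickland \cite{Strickland}
has a second proof of Brun's theorem for trivial actions. Elliott
\cite{Elliott} described the Dress--Siebeneicher rings of monoid rings, and
Nakaoka \cite{Nak1,Nak2} introduced Tambara functors for pro-finite groups
and made Elliott's construction into one. Dotto, Krause, Nikolaus and
Patchkoria \cite[Section 2.3]{DKNP} describe $L_G(A^{\otimes G})$ for
cyclic $p$-groups by Witt vectors with coefficients. Read \cite{Read}
extends those Witt vectors to pro-finite groups and, for finite groups,
computes with them the norm from the trivial subgroup. The actions in
these two papers are permutations of tensor factors. The twisted ghost
polynomials for $C_{p^2}$, not reduced modulo $I_U$, are written down by
Sulyma \cite[Example 2.2]{Sulyma}, who refers to \cite{Brun} for their
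relation to $L_G$. We take from \cite{Hesselholt,DKNP,Read} the method of
using ghost components for free objects and resolving the others.
Non-unique coordinates occur also for non-commutative rings
\cite{Hesselholt} and in real topological Hochschild homology \cite{DMP}.

Section \ref{prereq} fixes notation. In section \ref{teich} we verify the
relations (W1)--(W3) in a Tambara functor and construct the ghost map.
Section \ref{filt} studies a filtration of $\W_G(R)$, from which theorem
\ref{main1} is deduced in section \ref{free} and theorem \ref{main3} in
section \ref{wcoord}. Tilts are introduced in section \ref{tilt}, and
section \ref{prof} contains the proof of theorem \ref{main2}.

\section{Prerequisites}\label{prereq}
Rings are commutative with unit. Let $G$ be a pro-finite group. By a
subgroup we mean an open subgroup, and actions on finite sets are
continuous. No continuity is required of the action on a $G$-ring.

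Given maps $A\xrightarrow{p}X\xrightarrow{f}Y$ of finite $G$-sets, let
$q:\Pi_fA\to Y$ be the $G$-map whose fibre over $y$ is the set of sections
of $p$ over $f^{-1}(y)$. Let $f':X\times_Y\Pi_fA\to\Pi_fA$ be the
projection and $\ev:X\times_Y\Pi_fA\to A$ the evaluation. A {\em
$G$-Tambara functor} \cite{Tambara,Nak1} assigns a ring $S(X)$ to each
finite $G$-set. To each $f:X\to Y$ it assigns, functorially, a
ring-homomorphism $f^*:S(Y)\to S(X)$ and homomorphisms
$f_+,f_\bullet:S(X)\to S(Y)$ of additive and multiplicative monoids
respectively. It is required that $S$ takes disjoint unions to products,
that $f_+$ and $f_\bullet$ commute with restriction in pull-back squares,
and that the {\em distributive law}
\[
 f_\bullet\, p_+=q_+\,f'_\bullet\,\ev^*
\]
holds. Sum and product in $S(X)$ are $\nabla_+$ and $\nabla_\bullet$ for
the fold map $\nabla$, and $f_+(s)\,s'=f_+(s\,f^*s')$. For the projection
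$f:G/V\to G/H$ we write $\tr_V^H=f_+$ and $\nm_V^H=f_\bullet$. If $N$ is
normal, then $g\in G$ acts on $S(G/N)$ by restriction along
$xN\mapsto xgN$.

Now let $G$ be finite. By \cite{Tambara}, Tambara functors are the
set-valued functors preserving finite products on a category $U^G$, whose
objects are the finite $G$-sets and whose product is disjoint union. Every
morphism from $X$ to $Y$ is a difference of two classes of diagrams
$X\xleftarrow{d}Z\xrightarrow{f}B\xrightarrow{q}Y$, and such a diagram
acts as $q_+f_\bullet d^*$. The functor $S\mapsto S(G/e)$ to $G$-rings has
a left adjoint $L_G$, see \cite[Sections 1 and 2]{Brun}.

Reflexive coequalizers of sets commute with finite products. Hence
reflexive coequalizers of abelian groups, of $G$-rings and of Tambara
functors are formed on underlying sets. Every $G$-ring is a reflexive
coequalizer of free $G$-rings.

\section{The twisted Teichm\"uller homomorphism}\label{teich}
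The group $G$ is finite until the end of section \ref{wcoord}. Let $S$ be
a $G$-Tambara functor.

\begin{prop}\label{tau}
For $H\le G$ there is an additive homomorphism
\[
 \tau:\W_H(S(G/e))\to S(G/H),\qquad \tau\sy{V,a}=\tr_V^H\nm_e^V(a),
\]
and the images of the symbols satisfy \eqref{product}.
\end{prop}

Relation (W3) is a form of Tambara's formula for the norm of a sum
\cite{Tambara}. We derive it in order to keep track of the action. For a
finite free $G$-set $Z$ we identify $S(Z)$ with $\map_G(Z,S(G/e))$: the
value $\phi(z)$ of $\phi\in S(Z)$ is its restriction along $g\mapsto gz$.

\begin{lem}\label{eval}
Let $Z\xrightarrow{f}B\xrightarrow{q}G/H$ be maps of finite $G$-sets with
$Z$ free, and let $\phi\in S(Z)$. Then
\[
 q_+f_\bullet\phi=\sum_{\beta}\tr_{G_\beta}^H\nm_e^{G_\beta}
 \Bigl(\prod_z\phi(z)\Bigr),
\]
where $\beta$ runs through any representatives of the $H$-orbits in
$q^{-1}(eH)$, and $z$ through any representatives of the $G_\beta$-orbits
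in $f^{-1}(\beta)$.
\end{lem}
\begin{proof}
The points $\beta$ identify $B$ with $\coprod_\beta G/G_\beta$ over $G/H$.
The points $z$ identify the part of $f$ over $G/G_\beta$ with the fold map
$\coprod_zG/e\to G/e$ followed by the projection to $G/G_\beta$.
\end{proof}

\begin{proof}[Proof of proposition \ref{tau}]
Changing representatives in lemma \ref{eval} for $G/e\to G/V$ gives (W1),
and doing so for $G/e\amalg G/e\to G/V$ gives (W2).

For (W3) apply the distributive law to $G/e\amalg G/e\to G/e\to G/V$. It
expresses $\tr_V^H\nm_e^V(a+b)$ as $q_+f_\bullet\phi$, where
\[
 B=\{(xV,A)\mid A\subseteq xV\},\qquad Z=\{(x,A)\mid A\subseteq xV\},
\]
and where $\phi(x,A)$ is $xa$ for $x\in A$ and $xb$ for $x\notin A$. Now
use lemma \ref{eval} with points of the form $\beta=(eV,A)$.

By the projection formula and base change,
$\tau\sy{U,a}\cdot\tau\sy{V,b}$ is $q_+f_\bullet\phi$, where
$B=G/U\times_{G/H}G/V$, the fibre of $f$ over $(xU,yV)$ is $xU\amalg yV$,
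and $\phi$ is $g\mapsto ga$ on the first part and $g\mapsto gb$ on the
second. The points $\beta=(eU,hV)$ give \eqref{product}.
\end{proof}

We next make the ghost components into a Tambara functor. The construction
is modelled on the twin functor of Th\'evenaz \cite{Thevenaz}, and for
$R=\Z$ it is the ghost of the Burnside functor in \cite{CCMQSV}. Given a
$G$-ring $R$, let $\Gamma R(X)$ be the ring of families
\[
 \phi(U,x)\in R/I_U\qquad(U\le G,\ x\in X^U)
\]
such that $\phi(gUg^{-1},gx)=g\phi(U,x)$. For $f:X\to Y$ put
$(f^*\phi)(U,x)=\phi(U,fx)$ and
\[
 (f_+\phi)(U,y)=\sum_{x\in f^{-1}(y)^U}\phi(U,x),\qquad
 (f_\bullet\phi)(U,y)=\prod_{Ux\subseteq f^{-1}(y)}\phi(U_x,x).
\]
The product is over the $U$-orbits and is formed in $R/I_U$, where it is
independent of the representatives.

\begin{lem}\label{ghost}
$\Gamma R$ is a Tambara functor with $\Gamma R(G/e)\cong R$. For
$U\le H$, the composite of $\tau:\W_H(R)\to\Gamma R(G/H)$ with evaluation
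at $(U,eH)$ is the homomorphism
\[
 w_U:\W_H(R)\to R/I_U,\qquad w_U\sy{V,a}=\sum_{hV\in(H/V)^U}a^{U\bs hV}.
\]
\end{lem}
\begin{proof}
It is clear that $f^*$ and $f_+$ are functorial and that disjoint unions
go to products. Given $X\xrightarrow{f}Y\xrightarrow{f_1}Y_1$ and
$y_1\in Y_1^U$, a $U$-orbit in $(f_1f)^{-1}(y_1)$ amounts to an orbit
$Uy\subseteq f_1^{-1}(y_1)$ together with a $U_y$-orbit in $f^{-1}(y)$.
Hence $f_\bullet$ is functorial. Base change holds because the formulas
involve only the fibres as $U$-sets. For the distributive law we expand
\[
 (f_\bullet p_+\phi)(U,y)=\prod_{Ux\subseteq f^{-1}(y)}\
 \sum_{\alpha\in p^{-1}(x)^{U_x}}\phi(U_x,\alpha).
\]
A choice of $\alpha$ for each representative $x$ is the same as a
$U$-equivariant section of $p$ over $f^{-1}(y)$, that is, a $U$-fixed
point of $\Pi_fA$ over $y$. So the expansion is
$(q_+f'_\bullet\ev^*\phi)(U,y)$.

Finally, $a\in R$ corresponds to the family $\phi(e,g)=ga$ in
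$\Gamma R(G/e)$. Thus $\nm_e^V(a)$ has the value $a^{U\bs hV}$ at
$(U,hV)$, which gives the formula for $w_U$.
\end{proof}

In particular $w_U(t(x))$ is the ghost component $w_U(x)$ of the
introduction.

\section{The filtration by subgroups}\label{filt}
Number $\Ocal=\{V_1,\dots,V_n\}$ so that $l\le i$ whenever $V_i$ is
subconjugate to $V_l$. Then $V_1=G$ and $V_n=e$. For $x\in R^\Ocal$ we
write $x_i=x_{V_i}$. Given a $G$-stable ideal $J\subseteq R$, let
$F_i(J)\subseteq\W_G(R)$ be the subgroup generated by the $\sy{V_l,a}$
with $l\ge i$ and $a\in J$. Thus $F_1(R)=\W_G(R)$ and $F_{n+1}(J)=0$.

\begin{lem}\label{approx}
\begin{enumerate}
\item[(i)] The map $\lambda_i:J\to F_i(J)/F_{i+1}(J)$ given by
$b\mapsto\sy{V_i,b}$ is a surjective homomorphism. Moreover $\sy{V,0}=0$.
\item[(ii)] For $x\in R^\Ocal$, the coset $t(x)+F_i(J)$ consists of the
elements $t(y)$ with $y_l=x_l$ for $l<i$ and $y_l\in x_l+J$ for $l\ge i$.
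\item[(iii)] The kernel of the surjection $\W_G(R)\to\W_G(R/J)$ is
$F_1(J)=t(J^\Ocal)$.
\end{enumerate}
\end{lem}
\begin{proof}
In (W3) the subsets $V$ and $\emptyset$ contribute $\sy{V,a}$ and
$\sy{V,b}$. In every other term $V_A$ is a proper subgroup of $V$, and the
monomial is divisible by a translate of $b$. Using (W1) we get
\begin{equation}\label{cong}
 \sy{V_i,a+b}\equiv\sy{V_i,a}+\sy{V_i,b}\mod F_{i+1}(J)
\end{equation}
for $a\in R$ and $b\in J$. So $\lambda_i$ is a homomorphism, and it is
onto. For $J=0$ this says that $F_i(0)=F_{i+1}(0)$ for all $i$, whence
$\sy{V,0}=0$.

By (i) and \eqref{cong}, $t(x)+F_i(J)$ is the union of the cosets
$t(x')+F_{i+1}(J)$, where $x'$ arises from $x$ by adding an element of $J$
to $x_i$. Descending induction on $i$ proves (ii).

The group $F_1(J)$ maps to zero in $\W_G(R/J)$. By \eqref{cong} and (W1),
the class of $\sy{V,a}$ modulo $F_1(J)$ depends only on $a+J$. Since every
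relation over $R/J$ lifts to $R$, this defines an inverse to
$\W_G(R)/F_1(J)\to\W_G(R/J)$. The equality $F_1(J)=t(J^\Ocal)$ is (ii)
with $x=0$.
\end{proof}

The group $D_V(R)$ is generated by the elements
\begin{equation}\label{Dgen}
 a\cdot vb-ab\quad(v\in V)\qquad\text{and}\qquad ga-a\quad(g\in N_G(V)).
\end{equation}
By (W2) and (W1) we therefore have induced surjections
\[
 \bar\lambda_i:Q_{V_i}(R)\to F_i(R)/F_{i+1}(R).
\]

\begin{lem}\label{coord}
The map $t:\prod_VR_V\to\W_G(R)$ is surjective. It is bijective if and
only if all $\bar\lambda_i$ are injective.
\end{lem}
\begin{proof}
Let $\xi\in\W_G(R)$. If $\xi-\sum_{l<i}\sy{V_l,x_l}$ lies in $F_i(R)$,
then the elements $x_i\in R_{V_i}$ with
$\xi-\sum_{l\le i}\sy{V_l,x_l}\in F_{i+1}(R)$ correspond to a coset of the
kernel of $\bar\lambda_i$. The solutions of $t(x)=\xi$ are exactly the
results of $n$ such choices in succession.
\end{proof}

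Let $\Tr_V:Q_V(R)\to R/I_V$ be the sum over the action of $N_G(V)/V$. Its
kernel is the Tate cohomology group $\widehat H^{-1}(N_G(V)/V;R/I_V)$.

\begin{lem}\label{inj}
Suppose that $\Tr_V$ is injective for all $V$. Then $R$ has Witt
coordinates, $w_{V_i}$ induces an isomorphism from $F_i(R)/F_{i+1}(R)$ to
the image of $\Tr_{V_i}$, and $F_i(R)=\bigcap_{l<i}\ker w_{V_l}$. In
particular $w$ is injective on $\W_G(R)$. The hypothesis holds for
$R=\Z[M]$, where $M$ is any commutative $G$-monoid, and hence for free
$G$-rings.
\end{lem}
\begin{proof}
Since $(G/V_l)^{V_i}$ is empty for $l>i$, the map $w_{V_i}$ vanishes on
$F_{i+1}(R)$. Since $(G/V)^V=N_G(V)/V$, we have
$w_{V_i}\bar\lambda_i=\Tr_{V_i}$. So $\bar\lambda_i$ is bijective and
$w_{V_i}$ is injective on $F_i(R)/F_{i+1}(R)$. The description of $F_i(R)$
follows by induction, and the case $i=n+1$ says that $w$ is injective.

The kernel of $\Tr_V$ is killed by $|N_G(V)/V|$, as one sees by composing
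with $R/I_V\to Q_V(R)$. For $R=\Z[M]$ we have $R/I_V=\Z[M_V]$, where $M_V$
is the largest quotient monoid of $M$ on which $V$ acts trivially. Then
$Q_V(R)$ is the free abelian group on the $N_G(V)$-orbits of $M_V$, and it
has no torsion.
\end{proof}

\section{The free Tambara functor on a $G$-ring}\label{free}
\begin{proof}[Proof of theorem \ref{main1}]
Let $S=L_GR$ and let $\eta:R\to S(G/e)$ be the unit. Proposition \ref{tau}
gives natural homomorphisms $\tau:\W_H(R)\to S(G/H)$.

Let $S'(Y)\subseteq S(Y)$ consist of the elements
$S(\alpha)(\eta\circ\phi)$, with $X$ a finite free $G$-set,
$\phi\in\map_G(X,R)$ and $\alpha\in U^G(X,Y)$. This is a subfunctor of $S$.
It preserves finite products because free $G$-sets are closed under
disjoint union, and it contains $\eta(R)$. By the universal property the
identity of $S$ factors through $S'$, so $S'=S$. A $G$-set which maps to a
free $G$-set is free. Hence lemma \ref{eval} shows that $\tau$ is
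surjective.

The identity of $R$ induces a morphism $S\to\Gamma R$. By lemma
\ref{ghost}, each $w_U$ is therefore the composite of $\tau$ with a
ring-homomorphism. If $R$ is free, then $w$ is injective by lemma
\ref{inj} for the group $H$, and so $\tau$ is bijective.

Both sides preserve reflexive coequalizers in $R$. For $L_GR(G/H)$ this
holds because $L_G$ is a left adjoint. The functor $\W_H$, once
representatives are fixed in (W3), is the cokernel of a natural map
between finite sums of the free abelian groups on the sets $R$ and
$R\times R$, and these preserve reflexive coequalizers. Thus $\tau$ is
bijective for every $R$, and \eqref{product} holds by proposition
\ref{tau}. This proves (i).

Lemma \ref{approx}(ii) for the unit ideal shows that $t$ is onto. Let
$R=P/J$ with $P$ free. The injective ring-homomorphism $w$ identifies
$\W_G(P)$ with $w(P^\Ocal)$. By lemma \ref{approx}(iii) it identifies the
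kernel of $\W_G(P)\to\W_G(R)$ with $w(J^\Ocal)$. Finally, if
$\tilde x,\tilde y$ are lifts of $x,y$, then $t(x)=t(y)$ means that
$t(\tilde y)\in t(\tilde x)+F_1(J)$. By lemma \ref{approx}(ii) this holds
exactly when some lift $x'$ of $x$ has $t(x')=t(\tilde y)$, that is,
$w(x')=w(\tilde y)$.
\end{proof}

\begin{cor}
Let $P$ be the free $G$-ring on variables $x_V,y_V$ for $V\in\Ocal$. There
are vectors $s,p\in P^\Ocal$ with
\[
 w(s)=w(x)+w(y),\qquad w(p)=w(x)\,w(y).
\]
Any such vectors satisfy $t(a)+t(b)=t(s(a,b))$ and $t(a)t(b)=t(p(a,b))$
for every $G$-ring $R$ and all $a,b\in R^\Ocal$.
\end{cor}
\begin{proof}
They exist because $w(P^\Ocal)$ is a ring. The identities hold for
$(a,b)=(x,y)$ because $w$ is injective on $\W_G(P)$, and in general by
naturality.
\end{proof}

For a group of order two, acting by $a\mapsto\bar a$, we have
$w_G=x_G\bmod I_G$ and $w_e=x_G\bar x_G+x_e+\bar x_e$, and we may take
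\begin{align*}
 s&=(x_G+y_G,\ x_e+y_e-x_G\bar y_G),\\
 p&=(x_Gy_G,\ x_G\bar x_Gy_e+y_G\bar y_Gx_e+x_ey_e+x_e\bar y_e).
\end{align*}
The bars cannot be removed by passing to a quotient:

\begin{prop}\label{nobrun}
For every finite group $G\ne e$ there is a $G$-ring $E$ such that no
ring-homomorphism exists from the Dress--Siebeneicher ring of $G$-Witt
vectors of the underlying ring of $E$ to $L_GE(G/G)$.
\end{prop}
\begin{proof}
Let $E/E_0$ be a Galois extension of number fields with group $G$. One
exists because the symmetric groups are Galois groups over $\Q$. The ghost
component $w_e$ is a ring-homomorphism $L_GE(G/G)\to E^G=E_0$. Since
$\Q\subseteq E$, the untwisted ghost map identifies the
Dress--Siebeneicher ring with the product ring $E^\Ocal$. A homomorphism
from it to $E_0$ would embed $E$ in $E_0$, although
$[E:\Q]>[E_0:\Q]$.
\end{proof}

The discrepancy comes from \cite[Lemma 4.2]{Brun}, which has powers of $a$
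and $b$ where (W3) has products of their translates. The two formulas
agree for trivial actions.

\section{Witt coordinates}\label{wcoord}
We first identify the obstruction in lemma \ref{coord}.

\begin{prop}\label{defect}
Let $R=P/J$ with $P$ free, and put
\[
 E_i=\{w_{V_i}(y)\mid y\in J^\Ocal,\ w_{V_l}(y)=0\text{ for }l<i\}
 \subseteq P/I_{V_i}.
\]
Then $E_i$ is a subgroup, and the kernel of $\bar\lambda_i$ on
$Q_{V_i}(R)$ is isomorphic to $E_i/\Tr_{V_i}(J)$.
\end{prop}
\begin{proof}
By lemma \ref{approx}(iii), $F_i(R)/F_{i+1}(R)$ is the quotient of
$F_i(P)/F_{i+1}(P)$ by the image of $F_i(P)\cap t(J^\Ocal)$. Lemma
\ref{inj} identifies it with $\Tr_{V_i}(P)/E_i$. As $\Tr_{V_i}$ is
injective on $Q_{V_i}(P)$, we also have
$Q_{V_i}(R)\cong\Tr_{V_i}(P)/\Tr_{V_i}(J)$. Under these identifications
$\bar\lambda_i$ is the projection.
\end{proof}

The two parts of theorem \ref{main3} rest on the next two results.

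\begin{prop}\label{base}
Let $R$ be a $k$-algebra with a $k$-linear action of $G$ such that all
$\Tr_V$ are injective. Let $k'$ be a $k$-algebra with trivial action such
that $\Tor_1^k(Q_V(R),k')=0$ for all $V$. Then $R\otimes_kk'$ has Witt
coordinates.
\end{prop}
\begin{proof}
Write $k'=\tilde k/\mathfrak q$ with $\tilde k$ a polynomial $k$-algebra.
Let $P=R\otimes_k\tilde k$ and let $J\subseteq P$ be the image of
$R\otimes_k\mathfrak q$. Then $P/I_V=(R/I_V)\otimes_k\tilde k$ and
$Q_V(P)=Q_V(R)\otimes_k\tilde k$. Since $\tilde k$ is free over $k$, lemma
\ref{inj} shows that $P$ has Witt coordinates.

We claim that $F_i(J)\cap F_{i+1}(P)=F_{i+1}(J)$. Put $V=V_i$. An element
of the left side is congruent modulo $F_{i+1}(J)$ to $\sy{V,c}$ for some
$c\in J$, and $c$ vanishes in $Q_V(P)$ because $P$ has Witt coordinates.
By hypothesis $Q_V(R)\otimes_k\mathfrak q\to Q_V(P)$ is injective, so $c$
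lies in the image of $D_V(R)\otimes_k\mathfrak q$. By \eqref{Dgen} it is a
sum of elements
\[
 (a\cdot vb)\otimes q-ab\otimes q\qquad\text{and}\qquad
 ga\otimes q-a\otimes q
\]
with $q\in\mathfrak q$. Each of these is a difference of two elements of
$J$ with the same symbol $\sy{V,-}$. Hence the homomorphism
$\lambda_i:J\to F_i(J)/F_{i+1}(J)$ kills $c$, which proves the claim. By
induction, $F_1(J)\cap F_i(P)=F_i(J)$ for all $i$.

Now let $a\in P$ represent an element of $Q_{V_i}(P/J)$ killed by
$\bar\lambda_i$. By lemma \ref{approx}(iii), $\sy{V_i,a}$ lies in
$F_{i+1}(P)+F_1(J)$, and therefore in $F_{i+1}(P)+F_i(J)$. So it is
congruent to some $\sy{V_i,c}$ with $c\in J$ modulo $F_{i+1}(P)$. Then
$a-c\in D_{V_i}(P)$, and $a$ represents zero.
\end{proof}

\begin{lem}\label{nottrace}
Let $\kappa$ be a field of characteristic $p>0$. Let a group
$C=\langle\sigma\rangle$ of order $p$ act on
$P=\kappa[a_i,b_i,r_i\mid i\in\Z/p]$ by shifting indices. Put
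\[
 f_i=b_i-b_{i+1}+r_i(a_i-a_{i+1}),\qquad J=(f_0,\dots,f_{p-1}),
\]
and $\Sigma=1+\sigma+\dots+\sigma^{p-1}$. Then
$f_0\cdots f_{p-1}\notin\Sigma J$.
\end{lem}
\begin{proof}
Dividing by $f_0,\dots,f_{p-2}$ eliminates $b_1,\dots,b_{p-1}$ in turn,
after which $f_{p-1}$ becomes the nonzero polynomial
$\sum_ir_i(a_i-a_{i+1})$. So the $f_i$ form a regular sequence, and
$J^m/J^{m+1}$ is the free $P/J$-module on the monomials of degree $m$ in
the $f_i$ \cite[Theorem 16.2]{Matsumura}. For $0<m<p$ the group $C$
permutes these monomials freely. Then $J^m/J^{m+1}$ is an induced
$C$-module, on which the kernel of $\Sigma$ is the image of $\sigma-1$.

Suppose that $\Sigma\xi=f_0\cdots f_{p-1}$ with $\xi\in J^m$ and $0<m<p$.
Subtracting an element of $(\sigma-1)J^m$ we can arrange that
$\xi\in J^{m+1}$. Repeating this, we may assume that $\xi\in J^p$. The
coefficient $c\in P/J$ of $f_0\cdots f_{p-1}$ in the class of $\xi$ then
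satisfies $\Sigma c=1$. Setting all variables to zero gives $p\,c(0)=1$ in
$\kappa$, which is absurd.
\end{proof}

\begin{proof}[Proof of theorem \ref{main3}]
(i) The groups $Q_V(\Z[M])$ are free abelian by the proof of lemma
\ref{inj}. So proposition \ref{base} applies to $k[M]=\Z[M]\otimes_\Z k$.

Suppose next that $\sum_ggc=1$, and put $u=|V|\sum gc$, with one term for
each coset $N_G(V)g$. Then $\Tr_V(u)=1$ in $R/I_V$. In $Q_V(R)$ we get
$a=a\Tr_V(u)=u\Tr_V(a)$ for every $a$. Hence $\Tr_V$ is injective, and
lemma \ref{inj} applies.

(ii) If $|G|$ is invertible, take $c=1/|G|$ in (i). Otherwise $k$ has a
residue field $\kappa$ whose characteristic $p$ divides $|G|$. Choose
$C\le G$ of order $p$, and let $P$ and $J$ be as in lemma \ref{nottrace}.
Let $P'=\map_C(G,P)$ be the coinduced $G$-ring and $J'=\map_C(G,J)$. We
regard $P$ as the $C$-stable ideal of functions supported on $C$, so that
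$P'=\bigoplus_{gC}gP$ and $J'=\bigoplus_{gC}gJ$. We show that the
$k$-algebra $R=P'/J'$ does not have Witt coordinates.

Apply lemma \ref{approx}(i) to the group $C$ and the ideal $P\subseteq P'$.
Since $f_0=(b_0-\sigma b_0)+(r_0a_0-r_0\cdot\sigma a_0)$, relation (W2)
gives $\lambda_1(f_0)=0$. Hence
\[
 \sy{C,f_0}=\sy{e,z}\quad\text{in }\W_C(P')
\]
for some $z\in P$. Applying $w_e$ gives $f_0\cdots f_{p-1}=\Sigma z$.
Applying the homomorphism $\W_C(P')\to\W_G(R)$ which takes symbols to
symbols gives $\sy{e,z}=0$ in $\W_G(R)$.

If $R$ had Witt coordinates, then $\bar\lambda_n$ would be injective, so
$z\in J'+D_e(P')=J+D_e(P')$. Then $\sum_{g\in G}gz=\sum_{g\in G}g\xi$ for
some $\xi\in J$. Taking the components in $P$ we find
$\Sigma z=\Sigma\xi$, contrary to lemma \ref{nottrace}.
\end{proof}

The ring just constructed is singular, but smoothness is no remedy.

\begin{exa}\label{smooth}
Let $R=\F_2[d,u,z_i,b_i,a_i\mid i=1,2,3]$, and put $m_i=z_jb_l+z_lb_j$ for
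$\{i,j,l\}=\{1,2,3\}$. Let the group $G$ of order two fix $d$, $u$ and the
$z_i$, and let
\[
 \bar b_i=b_i+dz_i,\qquad \bar a_i=a_i+um_i.
\]
This is an involution because $\bar m_i=m_i$. We claim that $R$ does not
have Witt coordinates. As $\sum b_im_i=0$, we have
$\sum b_ia_i=\sum b_i\bar a_i$. Apply $\sy{G,-}$ to both sides and expand
by (W3). The terms $\sy{G,b_ia_i}$ and $\sy{G,b_i\bar a_i}$ cancel by
(W2), leaving $\sy{e,\delta}=0$ for
\[
 \delta=\sum_{i<j}b_i\bar b_j(a_i\bar a_j+\bar a_ia_j)
       =u\sum_{i<j}b_i\bar b_j(a_im_j+a_jm_i).
\]
It suffices to show that $\delta$ is not of the form $c+\bar c$.

The involution preserves the grading, by the free abelian group on
$\epsilon_1,\epsilon_2,\epsilon_3,\mu,\nu$, in which $b_i,d,z_i,u,a_i$
have the degrees $\epsilon_i$, $\mu$, $\epsilon_i-\mu$, $\nu+\mu$,
$\nu+\epsilon_j+\epsilon_l$. So we may take $c$ homogeneous of the degree
$2(\nu+\epsilon_1+\epsilon_2+\epsilon_3)$ of $\delta$. It is then a
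quadratic form in $u,a_1,a_2,a_3$ over $\F_2[d,z_i,b_i]$. For $i<j$ the
coefficient of $a_ia_j$ is a linear combination of $b_ib_j$, $dz_ib_j$,
$db_iz_j$ and $d^2z_iz_j$. Setting $u=0$ shows that this coefficient is
invariant, so $b_ib_j$ does not occur in it. Modulo $d$, therefore, $c$ is
a combination of $a_i^2$, $ua_i$ and $u^2$ with invariant coefficients,
and $c+\bar c$ is divisible by $u^2$. But
$\delta\equiv u\sum_ia_ib_i^2m_i$ modulo $d$, and this is not divisible by
$u^2$.
\end{exa}

\section{The tilt of a Tambara functor}\label{tilt}
From now on $G$ is pro-finite, and $N$ and $N'$ denote open normal
subgroups. For a $G$-Tambara functor $S$ put
\[
 T_NS(X)=\{p_+s\mid p:Y\to X,\ Y^N=\emptyset,\ s\in S(Y)\}.
\]
This is an ideal of $S(X)$, and $T_{N'}S\subseteq T_NS$ for $N'\le N$. The
ideal $T_NS(G/H)$ is the sum of the images of the maps $\tr_V^H$ with
$V\not\supseteq N$.

\begin{defn}\label{complete}
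A {\em complete} $G$-Tambara functor is a $G$-Tambara functor $S$ with a
complete Hausdorff ring topology on each $S(X)$ such that
\begin{enumerate}
\item[(i)] the open additive subgroups form a neighbourhood basis of $0$,
\item[(ii)] all the maps $f^*$, $f_+$ and $f_\bullet$ are continuous,
\item[(iii)] each open subgroup of $S(X)$ contains $T_NS(X)$ for some $N$.
\end{enumerate}
Morphisms are required to be continuous.
\end{defn}

\begin{prop}\label{tiltring}
For a complete $G$-Tambara functor $S$, the multiplicative monoid
$S^\flat$ is a $G$-ring, naturally in $S$, with the addition
\[
 (a+b)_H=\lim_{N}\ \nm_N^H(a_N+b_N).
\]
\end{prop}

To prove this we write $S$ as a limit of Tambara functors for finite
groups. For a finite $G/N$-set $X$ let
\[
 S_N(X)=S(X)/\overline{T_NS(X)},
\]
where the bar now denotes closure. For finite $G$ and discrete $S$ these
are the usual geometric fixed points, and the system of all $S_N$ is a
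multiplicative analogue of Kaledin's normal systems of Mackey functors
\cite{Kaledin}.

\begin{lem}\label{SN}
Let $S$ be complete. Then $S_N$ is a $G/N$-Tambara functor, and
$S(X)\to\varprojlim_NS_N(X)$ is bijective, where $N$ runs through the
normal subgroups acting trivially on $X$.
\end{lem}
\begin{proof}
The ideals $T_NS$ are preserved by transfers and, by base change, by
restrictions. Let $f:X\to X'$ be a map of $G/N$-sets and let $p:Y\to X$
have $Y^N=\emptyset$. A point of $\Pi_f(X\amalg Y)$ is fixed by $N$ exactly
when it is a section with values in $X$. So
$\Pi_f(X\amalg Y)=X'\amalg Y'$ with $(Y')^N=\emptyset$, and the
distributive law gives
\[
 f_\bullet(s+p_+s')\in f_\bullet(s)+T_NS(X').
\]
By continuity all three operations respect congruence modulo the closures,
and so they descend to $S_N$.

Open subgroups are closed, so each of them contains some
$\overline{T_NS(X)}$. Injectivity follows as $S(X)$ is Hausdorff.
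Representatives $s_N$ of a compatible family form a Cauchy net, and its
limit $s$ satisfies $s-s_N\in\overline{T_NS(X)}$ for all $N$.
\end{proof}

\begin{proof}[Proof of proposition \ref{tiltring}]
The pairs $(N,N)$ are cofinal among the pairs $(N,H)$ with $N\le H$. Thus
lemma \ref{SN} gives isomorphisms of monoids
\begin{equation}\label{diag}
 S^\flat\cong\varprojlim_H\ \varprojlim_{N\le H}S_N(G/H)
 \cong\varprojlim_NS_N(G/N).
\end{equation}
For $N'\le N$ the transition map on the right is the composite
\begin{equation}\label{trans}
 S_{N'}(G/N')\xrightarrow{\ \nm\ }S_{N'}(G/N)\longrightarrow S_N(G/N).
\end{equation}
It is multiplicative, unital and $G$-equivariant. By (W3) in the
$G/N'$-Tambara functor $S_{N'}$, the element $\nm(a+b)-\nm(a)-\nm(b)$ is a
sum of transfers from proper subgroups of $N$, and these vanish in
$S_N(G/N)$. So \eqref{trans} is a homomorphism of $G$-rings, and
\eqref{diag} makes $S^\flat$ a $G$-ring.

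By construction $(a+b)_N$ and $a_N+b_N$ agree in $S_N(G/N)$. Hence
$(a+b)_H$ and $\nm_N^H(a_N+b_N)$ agree in $S_N(G/H)$ for all $N\le H$,
which gives the stated formula.
\end{proof}

\section{The complete Witt Tambara functor}\label{prof}
\begin{lem}\label{trunc}
Let $G$ be finite, let $N$ be normal and let $R$ be a $G$-ring. There is
an isomorphism of $G/N$-Tambara functors
\[
 L_GR/T_NL_GR\cong L_{G/N}(R/I_N)
\]
which takes $\sy{V,a}$ to $\sy{V/N,a+I_N}$ if $V\supseteq N$, and to $0$
otherwise.
\end{lem}
\begin{proof}
Give $S=L_GR$ the discrete topology, so that the left side is $S_N$. By
\eqref{trans} the norm is a homomorphism of $G$-rings $R\to S_N(G/N)$. It
factors through $R/I_N$ because $N$ acts trivially on the target. Its
adjoint $L_{G/N}(R/I_N)\to S_N$ takes $\sy{V/N,a+I_N}$ to $\sy{V,a}$.

For $H\supseteq N$ we construct the inverse at $G/H$ by theorem
\ref{main1}. The rule in the statement respects (W1) and (W2). It respects
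(W3) because, for $V\supseteq N$, the subsets $A\subseteq V$ with
$V_A\supseteq N$ are the preimages of the subsets of $V/N$, while for
$V\not\supseteq N$ all terms go to zero. Finally it kills $T_NS(G/H)$,
which by theorem \ref{main1} is generated by the $\sy{V,a}$ with
$V\not\supseteq N$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main2}]
Write $L^N=L_{G/N}(R/I_N)$. For $N'\le N$, lemma \ref{trunc} gives
surjections $L^{N'}(X)\to L^N(X)$ for the $G/N$-sets $X$. They commute
with the structure maps, and their kernels are $T_{N/N'}L^{N'}(X)$. The
formula on symbols shows that they are compatible with composition. Hence
\[
 \uW R(X)=\varprojlim_NL^N(X)
\]
is a $G$-Tambara functor. With the limit of the discrete topologies it is
complete Hausdorff and satisfies (i) and (ii) of definition
\ref{complete}. By theorem \ref{main1} its value at $G/H$ is $\W_H(R)$.

For $a\in R$ let $[a]_V\in\uW R(G/V)$ have the components
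$\sy{V/N,a+I_N}$, $N\le V$. Then $\nm_V^H[a]_V=[a]_H$. We denote
$\tr_V^H[a]_V$ by $\sy{V,a}$ again. The subgroup generated by these
elements maps onto each $L^N(G/H)$, and so it is dense.

We claim that the kernel $K_N(X)$ of $\uW R(X)\to L^N(X)$ is the closure
of $T_N\uW R(X)$. Given $p:Y\to X$ with $Y^N=\emptyset$, choose $N'\le N$
acting trivially on $Y$. The image of any $p_+s$ in $L^{N'}(X)$ lies in
$T_{N/N'}L^{N'}(X)$, so $p_+s\in K_N(X)$. For the other inclusion we may
take $X=G/H$. Given $\xi\in K_N(X)$ and $N'\le N$, the image of $\xi$ in
$L^{N'}(X)$ is a combination of symbols with $V\not\supseteq N$. Thus
$\xi\in T_N\uW R(X)+K_{N'}(X)$ for all $N'$, and the claim follows.

Consequently $\uW R$ is complete and $(\uW R)_N=L^N$. As
$L^N(G/N)=R/I_N$, the isomorphism \eqref{diag} identifies $(\uW R)^\flat$
with $\varprojlim_NR/I_N$. The canonical map from $R$ to this limit
becomes $\eta(a)=([a]_H)_H$.

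Let $S$ be complete and let $\psi:R\to S^\flat$ be a homomorphism of
$G$-rings. We must show that there is exactly one morphism
$\Psi:\uW R\to S$ with $\Psi^\flat\eta=\psi$, that is, with
$\Psi[a]_V=\psi(a)_V$ for all $a$ and $V$. Uniqueness follows from the
density above. For existence, note that the composite
$R\to S^\flat\to S_N(G/N)$ factors through $R/I_N$. It induces a morphism
of $G/N$-Tambara functors $\Psi_N:L^N\to S_N$, and
\[
 \Psi_N\sy{V/N,a+I_N}=\tr_V^H\nm_N^V\psi(a)_N=\tr_V^H\psi(a)_V
\]
for $N\le V\le H$. This formula shows that $\Psi_{N'}$ and $\Psi_N$
commute with the transition maps for $N'\le N$: a symbol with
$V\not\supseteq N$ goes to zero along both routes. By lemma \ref{SN} the
limit of the $\Psi_N$ is a morphism of Tambara functors
$\Psi:\uW R\to S$ with $\Psi[a]_V=\psi(a)_V$. It takes the open subgroup
$K_N(X)$ into $\overline{T_NS(X)}$, and so it is continuous.
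\end{proof}

Let $\Ocal$ now represent the conjugacy classes of open subgroups. Only
finitely many of them contain a given $N$, so the sum
$t(x)=\sum_{V\in\Ocal}\sy{V,x_V}$ converges in $\W_G(R)$ for every
$x\in R^\Ocal$. We define $Q_V(R)$ and $R_V$ as for finite groups.

\begin{prop}\label{profcoord}
\begin{enumerate}
\item[(i)] The map $t:R^\Ocal\to\W_G(R)$ has dense image. It is surjective
if $\Ocal$ is countable.
\item[(ii)] If every $G/N$-ring $R/I_N$ has Witt coordinates, for instance
if $R=k[M]$, then $t:\prod_VR_V\to\W_G(R)$ is bijective.
\item[(iii)] If $G$ acts trivially on $R$, then $t$ identifies $\W_G(R)$
with the ring of Dress and Siebeneicher.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Density follows from theorem \ref{main1}(ii). If $\Ocal$ is countable,
choose a cofinal chain $G=N_0\supseteq N_1\supseteq\cdots$, and let
$\xi\in\W_G(R)$. Suppose that we have found $x_V$ for the $V\supseteq N_m$
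such that $\sum\sy{V,x_V}$ and $\xi$ agree in $L^{N_m}(G/G)$. Number the
classes of subgroups of $G/N_{m+1}$ as in section \ref{filt}, with those
containing $N_m/N_{m+1}$ in the first $i-1$ places. By lemma \ref{trunc}
the error in $L^{N_{m+1}}(G/G)$ lies in $F_i$. By lemma \ref{approx}(ii)
it can be removed by choosing the new coordinates, without changing the
old ones. Continuing in this way we get $x$ with $t(x)=\xi$.

(ii) We have $Q_{V/N}(R/I_N)=Q_V(R)$ for $V\supseteq N$, so the map is a
limit of bijections. For $R=k[M]$ the ring $R/I_N$ is $k[M_N]$, and
theorem \ref{main3} applies.

(iii) By (ii) for the trivial monoid, $t:R^\Ocal\to\W_G(R)$ is a natural
bijection. The ghost components are ring-homomorphisms, and they reduce to
\[
 w_U(x)=\sum_{V}|(G/V)^U|\;x_V^{(G:U)/(G:V)},
\]
summed over the $V\in\Ocal$ containing a conjugate of $U$. The main
theorem of \cite{DS} says that there is exactly one natural ring-structure
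on $R^\Ocal$ for which these maps are ring-homomorphisms.
\end{proof}

We do not know whether $t$ is always onto when $\Ocal$ is uncountable.
Theorem \ref{main2} does not depend on this. We close with two instances
of the counit
\[
 \theta:\W_G(S^\flat)\to S(G/G),\qquad
 t(x)\mapsto\sum_{V\in\Ocal}\tr_V^G\bigl((x_V)_V\bigr).
\]
In both of them $S(X)=\map_G(X,A)$ for a $G$-ring $A$, with sums and
products over fibres as transfers and norms, and with the $p$-adic
topology.

\begin{exa}\label{fontaine}
Let $G=\Z_p$ act trivially on a $p$-adically complete ring $A$. Then
$T_NS(G/H)=p\,(H:N)A$ for $N\le H$, so $S$ is complete. The isomorphism
\eqref{diag} is the familiar one between the limits of $A$ and of $A/p$
along $a\mapsto a^p$, and $S^\flat$ is the usual tilt $A^\flat$ with
trivial action. Writing $a^\sharp=a_G$, we find that $\theta$ takes the
$p$-typical Witt vector $(x_0,x_1,\dots)$ to
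$\sum_np^n(x_n^{1/p^n})^\sharp$. This is Fontaine's map \cite{Fontaine}.
\end{exa}

\begin{exa}\label{norms}
Let $p$ be odd, let $\zeta_n$ be compatible primitive roots of unity of
order $p^{n+1}$, and let $A=\bigcup_n\Z_p[\zeta_n]$. Let
$G=1+p\Z_p$ act by $g\zeta_n=\zeta_n^g$. The values of $S$ on the orbits
are the rings $\Z_p[\zeta_n]$. The trace from $\Z_p[\zeta_{n+1}]$ to
$\Z_p[\zeta_n]$ has image $p\,\Z_p[\zeta_n]$, so $S$ is complete, and the
norm takes $\zeta_{n+1}$ to $\zeta_n$. With $1+\pi=(\zeta_n)_n$, the
isomorphism \eqref{diag} gives
\[
 S^\flat\cong\varprojlim_n\F_p[\pi]/(\pi^{p^n(p-1)})=\F_p[[\pi]],\qquad
 g(1+\pi)=(1+\pi)^g.
\]
This is the ring of integers in the field of norms of Fontaine and
Wintenberger \cite{Wintenberger}, whose addition formula is the model for
proposition \ref{tiltring}. Here $\theta$ is a ring-homomorphism
$\W_G(\F_p[[\pi]])\to\Z_p[\zeta_0]$, defined on the Witt vectors twisted
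by the Galois action, which takes $\sy{G,1+\pi}$ to $\zeta_0$.
\end{exa}

\begin{thebibliography}{99}
\bibitem{Brun} M. Brun, {\em Witt vectors and Tambara functors},
arXiv:math/0304495 (2003). Published version: Adv. Math. 193 (2005),
233--256.
\bibitem{CCMQSV} M. E. Calle, D. Chan, D. Mehrle, J. D. Quigley, B. Spitz
and D. Van Niel, {\em The spectrum of the Burnside Tambara functor}, Int.
Math. Res. Not. (2026), no. 2, rnaf388.
\bibitem{DKNP} E. Dotto, A. Krause, T. Nikolaus and I. Patchkoria, {\em
Witt vectors with coefficients and TR}, Proc. London Math. Soc. (2025),
arXiv:2312.12971.
\bibitem{DMP} E. Dotto, K. Moi and I. Patchkoria, {\em Witt vectors,
polynomial maps, and real topological Hochschild homology},
arXiv:1901.02195.
\bibitem{DS} A. Dress and C. Siebeneicher, {\em The Burnside ring of
profinite groups and the Witt vector construction}, Adv. Math. 70 (1988),
87--132.
\bibitem{Elliott} J. Elliott, {\em Constructing Witt--Burnside rings},
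Adv. Math. 203 (2006), 319--363.
\bibitem{Fontaine} J.-M. Fontaine, {\em Le corps des p\'eriodes
$p$-adiques}, Ast\'erisque 223 (1994), 59--111.
\bibitem{Hesselholt} L. Hesselholt, {\em Witt vectors of non-commutative
rings and topological cyclic homology}, Acta Math. 178 (1997), 109--141.
Correction: Acta Math. 195 (2005), 55--60.
\bibitem{Kaledin} D. Kaledin, {\em Mackey profunctors}, Mem. Amer. Math.
Soc. 280 (2022).
\bibitem{Matsumura} H. Matsumura, {\em Commutative ring theory}, Cambridge
University Press, 1986.
\bibitem{Nak1} H. Nakaoka, {\em Tambara functors on profinite groups and
generalized Burnside functors}, Comm. Algebra 37 (2009), 3095--3151.
\bibitem{Nak2} H. Nakaoka, {\em Tambarization of a Mackey functor and its
application to the Witt--Burnside construction}, Adv. Math. 227 (2011),
2107--2143.
\bibitem{Read} T. Read, {\em $G$-typical Witt vectors with coefficients
and the norm}, arXiv:2305.20064.
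\bibitem{Strickland} N. Strickland, {\em Tambara functors},
arXiv:1205.2516.
\bibitem{Sulyma} Y. J. F. Sulyma, {\em Prisms and Tambara functors I:
Twisted powers, transversality, and the perfect sandwich},
arXiv:2309.03181.
\bibitem{Tambara} D. Tambara, {\em On multiplicative transfer}, Comm.
Algebra 21 (1993), 1393--1420.
\bibitem{Thevenaz} J. Th\'evenaz, {\em Some remarks on $G$-functors and
the Brauer morphism}, J. Reine Angew. Math. 384 (1988), 24--56.
\bibitem{Wintenberger} J.-P. Wintenberger, {\em Le corps des normes de
certaines extensions infinies de corps locaux; applications}, Ann. Sci.
\'Ecole Norm. Sup. (4) 16 (1983), 59--89.
\bibitem{Witt} E. Witt, {\em Zyklische K\"orper und Algebren der
Charakteristik $p$ vom Grad $p^n$}, J. Reine Angew. Math. 176 (1937),
126--140.
\end{thebibliography}
\end{document}
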